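\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ki}{\mathcal{K}_\infty}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Dubins theorem for the $\infty$-elastica problem\\ on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent On a complete Riemannian manifold of any dimension, we study curves with prescribed end-points and end tangents that either minimise the $L^\infty$ norm of the curvature at fixed length, or minimise the length under a curvature bound. We prove that every such curve is piecewise smooth, and that every subarc which is short compared with the curvature scale of the manifold consists of at most five arcs. The scale does not depend on the curvature of the curve. The number five is optimal: there is a smooth surface on which Dubins' three-arc theorem fails at arbitrarily small scales. The resulting bound on the total number of arcs is linear in the length, and this is optimal too.
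\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} elastica, $L^\infty$ variational problem, Markov--Dubins problem, Riemannian manifold

\noindent\textbf{\textit{MSC---}} 49Q20, 49K15, 53A04, 58E25}

\section{Introduction}\label{sec:intro}

Variational problems in $L^\infty$ go back to Aronsson \cite{Ar}. Among those of second order, one of the simplest with a geometric meaning asks for a curve of given length whose largest curvature is as small as possible. It has a much older relative, Markov's problem of finding the shortest curve under a bound on the curvature. Dubins \cite{Du} solved the latter in the plane: a solution has at most three pieces, each a circular arc or a line segment. Our aim is to find the theorem that takes the place of Dubins' on an arbitrary Riemannian manifold, for both problems.

Let $(M,g)$ be a smooth, complete Riemannian manifold of dimension $n\ge2$. Curves $\gamma\colon[0,L]\to M$ are of class $W^{2,\infty}$ and, unless stated otherwise, parametrised by arclength. We write $T=\gamma'$, $\kappa=|\nabla_TT|$ and
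\[
\Ki[\gamma]=\esssup_{[0,L]}\kappa .
\]
Given unit vectors $v_i\in T_{x_i}M$, we impose the conditions
\begin{equation}\label{eq:bc}
\gamma(0)=x_1,\quad\gamma(L)=x_2,\quad T(0)=v_1,\quad T(L)=v_2 .
\end{equation}
The \emph{$\infty$-elastica problem} is to minimise $\Ki$ in the set $\mathcal G$ of curves of a fixed length $L$ satisfying \eqref{eq:bc}. A \emph{Markov--Dubins path} is a shortest curve satisfying \eqref{eq:bc} and $\Ki\le K_0$, for a given $K_0>0$. By the Arzel\`a--Ascoli theorem, each problem has a solution as soon as it has a competitor. We call a solution of either problem an \emph{optimal curve}, provided that it is not a geodesic.

In flat space much is known. Sussmann \cite{Su} extended Dubins' theorem to $\R^3$, where smooth helicoidal arcs also occur. Moser \cite{Mo} introduced the $\infty$-elastica problem in $\R^n$, classified its critical curves, and showed that Markov--Dubins paths minimise $\Ki$. These critical curves can have any number of arcs, but Kaya, Noakes and Schrader \cite{KNS} proved that planar minimisers have at most three. Related results on reachable sets are in \cite{PPF,Bae}. For the Markov--Dubins problem in constant curvature, see \cite{MP,Mi}. On the unit sphere Dubins' list holds for turning radii up to $1/2$ \cite{Da}, while paths with four and five arcs enter for larger radii \cite{Ku}.

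Less is known when the curvature varies. Chitour and Sigalotti \cite{CS1,CS2} study the Markov--Dubins system on surfaces, mainly with regard to controllability. Agrachev and Sigalotti \cite{AS} bound the number of arcs of short optimal trajectories of a fixed single-input control system in dimension three. This setting includes surfaces, but the admissible length then depends on $K_0$. In general dimension, Gallagher and Moser \cite{GM} proved that non-geodesic minimisers of $\Ki$, and a wider class of curves that they call $\infty$-elastica, satisfy a second order ODE system (equivalent to \eqref{eq:ode} below), and that $\kappa$ takes only the values $0$ and $\Ki[\gamma]$ almost everywhere. They leave the further analysis of the curves open, and suggest that it may have to be carried out for one well-understood manifold at a time. We show that the decomposition into arcs can be described on all manifolds at once.

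\begin{defn}
Let $K=\Ki[\gamma]>0$. A \emph{$\ty C$-arc} of $\gamma$ is a subarc which is $C^\infty$ up to its end-points and has $\kappa\equiv K$. An \emph{$\ty S$-arc} is a geodesic subarc. A subarc is \emph{of type $\ty{CSCSC}$} if it is a concatenation of arcs of these kinds in this order, any of which may be absent. Other types are defined likewise.

A number $k>0$ is a \emph{sectional bound} for $\gamma$ if all sectional curvatures lie in $[-k,k]$ at all points within distance $k^{-1/2}$ of $\gamma$.
\end{defn}

Every curve has a sectional bound. Type $\ty{CSCSC}$ includes Dubins' types $\ty{CSC}$ and $\ty{CCC}$. For $n\ge3$ a $\ty C$-arc may have torsion, as Sussmann's helicoidal arcs do. Our main result is the following.

\begin{thm}\label{thm:main}
For every $n\ge2$ there exists $\delta=\delta(n)>0$ with the following property. Let $\gamma$ be an optimal curve of length $L$ in a complete $n$-manifold, with sectional bound $k$. Then every subarc of length at most $\delta/\sqrt k$ is of type $\ty{CSCSC}$ or $\ty{CCCC}$. In particular, $\gamma$ is a concatenation of at most
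\[
5\,\big\lceil L\sqrt k/\delta\big\rceil
\]
$\ty C$-arcs and $\ty S$-arcs.
\end{thm}

The bound involves neither $K$, nor the injectivity radius, nor derivatives of the curvature tensor. In particular, the subarcs in question may be arbitrarily long compared with the turning radius $1/K$. If the scale is allowed to depend on the metric, then a single type suffices, and Dubins' list can only fail when the curve makes almost a full turn.

\begin{thm}\label{thm:local}
Let $\Sigma\subset M$ be compact and $\eta>0$. There exists $\ell_0>0$ such that the following statements hold for every subarc of an optimal curve that meets $\Sigma$ and has length at most $\ell_0$.\\
1) The subarc is of type $\ty{CSCSC}$.\\
2) If its total curvature is at most $2\pi-\eta$, then it is of type $\ty{CSC}$ or $\ty{CCC}$.
\end{thm}

Neither the number five nor the linear growth can be improved.

\begin{thm}\label{thm:sharp}
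1) There is a smooth metric on $\R^2$, Euclidean outside a compact set, and a sequence of data in that compact set, such that for each of the data the two problems have the same solutions, every solution is of type $\ty{CSCSC}$ with all five arcs present, and the lengths tend to $0$.\\
2) On the unit sphere $\mathbb S^2$, both problems have solutions of arbitrarily large length $L$ that consist of no fewer than $L/\pi$ arcs.
\end{thm}

The constant $\delta$ comes from a compactness argument and is not explicit. We prove sharpness for surfaces only, and we do not decide whether type $\ty{CCCC}$ is needed in Theorem \ref{thm:main}.

Since the ODE system has solutions with arbitrarily many arcs, the proofs must construct competitors. We blow up a curve with too many arcs, improve the limit, and carry the improvement back to the manifold by a degree argument. The difficulty is that the limit may degenerate in two ways. The arcs may be much shorter than $1/K$, so that the curve looks like a geodesic. Or the curve may contain loops that are much further apart than $1/K$. We treat the first case by an anisotropic rescaling, and the second by moving length from one loop to another.

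In Section \ref{sec:eqns} we derive the ODE system for both problems and prove that all its solutions are piecewise smooth. Section \ref{sec:approx} compares short curves in $M$ with Euclidean ones. In Section \ref{sec:limits} we prove Theorems \ref{thm:main} and \ref{thm:local}, and in Section \ref{sec:examples} we prove Theorem \ref{thm:sharp}.

\section{Equations and Regularity}\label{sec:eqns}

In this section we obtain the first order conditions and study their solutions. The following notion covers both problems.

\begin{defn}
A curve $\gamma\in\mathcal G$ with $\Ki[\gamma]>0$ is \emph{tight} if every $\tilde\gamma\in\mathcal G$ with $\Ki[\tilde\gamma]<\Ki[\gamma]$ is a geodesic.
\end{defn}

Along a curve we use an orthonormal frame $(T,N_1,\dots,N_{n-1})$ such that the $N_i$ are parallel for the normal connection $D$. Normal fields then become functions with values in $\R^{n-1}$, and $D$ becomes $\mathrm d/\mathrm ds$. Given the initial frame, every $u\in L^\infty((0,L);\R^{n-1})$ is the curvature vector $\nabla_TT$ of exactly one curve. The map
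\[
E(u)=(\gamma(L),T(L))
\]
into the unit tangent bundle is smooth. We write $(a\wedge b)X=\ip bXa-\ip aXb$, and use the inner product on skew endomorphisms for which $\ip{a\wedge b}{B}=\ip a{Bb}$.

Vary $u$ in the direction $h$. Let $W$ be the variation field, and $B$ the skew endomorphism that gives the covariant variation of the frame. Both vanish at $s=0$. Commuting derivatives, we find
\[
\nabla_TW=BT,\qquad\nabla_TB=h\wedge T-R(W,T),\qquad \mathrm dE(u)h=(W,BT)|_{s=L}.
\]
Let $\nu=(p_L,\psi)$, with $\psi\perp T(L)$, be a covector at $E(u)$. Define a vector field $p$ and a skew endomorphism field $\Psi$ by
\[
\nabla_T\Psi=-p\wedge T,\qquad\ip{\nabla_Tp}{\cdot\,}=\ip\Psi{R(\cdot,T)},\qquad p(L)=p_L,\quad\Psi(L)=\psi\wedge T(L),
\]
and set $\varphi=\Psi T$. Differentiating $\ip pW+\ip\Psi B$ gives
\begin{equation}\label{eq:adjoint}
\nu(\mathrm dE(u)h)=\int_0^L\ip\varphi h\dd s .
\end{equation}
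Write $\Psi=\varphi\wedge T+\Psi^\perp$. The normal block of the equation for $\Psi$ reads $D\Psi^\perp=-\varphi\wedge u$, and $\Psi^\perp(L)=0$. So if $\varphi\wedge u=0$ almost everywhere, then $\Psi=\varphi\wedge T$. The equations then become $p=qT-D\varphi$, where $q=\ip pT$, and $\nabla_Tp=R(\varphi,T)T$. That is,
\begin{equation}\label{eq:q}
D^2\varphi+R(\varphi,T)T=qu,\qquad q'=-\ip{D\varphi}u .
\end{equation}

\begin{lem}\label{lem:subm}
The map $E$ is a submersion at every $u\ne0$.
\end{lem}
\begin{proof}
If $\nu$ annihilates the image of $\mathrm dE(u)$, then $\varphi=0$ by \eqref{eq:adjoint}. By \eqref{eq:q}, the function $q$ is constant and $qu=0$. Hence $p=0$ and $\nu=0$.
\end{proof}

The next statement is the maximum principle for our problem. For minimisers of $\Ki$ it is due to Gallagher and Moser \cite{GM}.

\begin{prop}\label{prop:ode}
Let $\gamma$ be tight, $K=\Ki[\gamma]$ and $w=u/K$. Let $\mathcal R$ be the matrix of $R(\cdot,T)T$ in the normal frame. Then there exist $\varphi\in W^{2,\infty}((0,L);\R^{n-1})\setminus\{0\}$ and $\mu\in\R$ such that, almost everywhere,
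\begin{equation}\label{eq:ode}
\varphi''+(K^2+\mathcal R)\varphi=\mu w,\qquad|\varphi|\,w=\varphi .
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:subm}, the convex set $\{\mathrm dE(u)(v-u):\|v\|_\infty<K\}$ is open. Suppose that it contains $0$, say for $v$. The implicit function theorem then gives a path $u_\varepsilon=u+\varepsilon(v-u)+o(\varepsilon)$ with $E(u_\varepsilon)=E(u)$. For small $\varepsilon>0$ we have $0<\|u_\varepsilon\|_\infty<K$, which contradicts tightness.

Hence some $\nu\ne0$ is nonpositive on this set. The corresponding $\varphi$ is not zero, and \eqref{eq:adjoint} gives $\int\ip\varphi u\ge K\int|\varphi|$. Thus $|\varphi|w=\varphi$, and \eqref{eq:q} applies. As $\varphi'=0$ almost everywhere on $\{\varphi=0\}$, we have $q'=-K|\varphi|'$. So $q=\mu/K-K|\varphi|$ for a constant $\mu$, which gives \eqref{eq:ode}.
\end{proof}

Let $Z=\varphi^{-1}(0)$. A zero is \emph{simple} if $\varphi'\neq0$ there. An \emph{excursion} is an interval $(a,b)$ on which $\varphi\ne0$, with $a,b\in Z$.

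\begin{prop}\label{prop:reg}
Suppose that a curve with $\Ki[\gamma]=K>0$ and sectional bound $k$ satisfies \eqref{eq:ode} with $\varphi\not\equiv0$. Set $\omega=\sqrt{K^2+k}$.\\
1) If $\mu\le0$, then all zeros of $\varphi$ are simple.\\
2) If $\mu>0$, $a\in Z$ and $\varphi\ne0$ on $(a,b)$, then
\begin{equation}\label{eq:lower}
|\varphi(a+s)|\ge\mu\,\frac{1-\cos\omega s}{\omega^2}\qquad\text{for }0\le s\le\min\{b-a,\pi/\omega\}.
\end{equation}
In particular, every excursion is longer than $\pi/\omega$.\\
3) The set $Z$ has finitely many components. Each is a point or an $\ty S$-arc, and each component of $[0,L]\setminus Z$ is a $\ty C$-arc.
\end{prop}
\begin{proof}
Write $\mathcal A=K^2+\mathcal R$. If $\mu\le0$, set $\mathcal E=\frac12|\varphi'|^2+\frac12|\varphi|^2-\mu|\varphi|$. Then $\mathcal E'=\ip{\varphi'}{\varphi-\mathcal A\varphi}$, so $|\mathcal E'|\le C\mathcal E$ and $\mathcal E$ never vanishes. This proves 1).

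Where $r=|\varphi|$ is positive, we have
\[
r''=\frac{|\varphi'|^2-(r')^2}{r}+\ip{\varphi''}w\ge\mu-\omega^2r .
\]
Since $r(a)=0$ and $r'(a+)\ge0$, variation of constants gives \eqref{eq:lower}.

By 1) and 2), the set $Z$ has finitely many components. If one of them is a proper interval, then $\mu>0$, and $w=0$ on it by \eqref{eq:ode}. It remains to show that $w$ is smooth up to the ends of each component of $[0,L]\setminus Z$. Note that if $w\in C^m$ on a closed interval, then the frame and $\mathcal A$ are $C^{m+1}$ and $\varphi\in C^{m+2}$ there. Away from $Z$, smoothness follows by induction from $w=\varphi/|\varphi|$. So suppose that $\varphi(0)=0$ and $\varphi\ne0$ for small $s>0$.

If the zero is simple, write $\varphi=s\chi$ with $\chi(0)\ne0$. Then $w=\chi/|\chi|$ is continuous up to $0$. Moreover, $w\in C^m$ implies $\chi\in C^{m+1}$, and hence $w\in C^{m+1}$.

Otherwise $\mu>0$, and $\varphi=s^2\chi$ with $|\chi|$ bounded above and, by \eqref{eq:lower}, away from $0$. We have $(\varphi\wedge\varphi')'=-\varphi\wedge\mathcal A\varphi$ and $w'=-(\varphi\wedge\varphi')w/|\varphi|^2$. Therefore
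\[
w'(s)=\frac{s}{|\chi(s)|^2}\left(\int_0^1t^4(\chi\wedge\mathcal A\chi)(ts)\dd t\right)w(s).
\]
Thus $w$ is continuous up to $0$. If $w\in C^m$, then $\chi\in C^m$, and the formula shows that $w\in C^{m+1}$.
\end{proof}

Proposition \ref{prop:reg} uses only \eqref{eq:ode}, so it also shows that all the $\infty$-elastica of \cite{GM} are piecewise smooth.

\begin{lem}\label{lem:tight}
Optimal curves are tight, and a Markov--Dubins path that is not a geodesic has $\Ki=K_0$. Every subarc of a tight curve is a geodesic or is tight, with the same value of $\Ki$ in the second case.
\end{lem}
\begin{proof}
Non-geodesic minimisers of $\Ki$ are clearly tight. By Lemma \ref{lem:subm} and the implicit function theorem, a curve with $0<\Ki<K_0$ can be shortened while keeping \eqref{eq:bc} and $\Ki<K_0$. This gives the statements about Markov--Dubins paths.

Let $\gamma$ be tight with $\Ki[\gamma]=K$. By Proposition \ref{prop:reg}, $\kappa\in\{0,K\}$ almost everywhere. If a non-geodesic subarc is not tight, replace it by a curve with the same length and boundary data and with $0<\Ki<K$. The new curve in $\mathcal G$ is not a geodesic, so it still has $\Ki=K$, and it is therefore tight as well. But it has $0<\kappa<K$ on a set of positive measure, a contradiction.
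\end{proof}

\section{Approximation by the Euclidean Problem}\label{sec:approx}

In this section we compare short curves in $M$ with Euclidean curves, in a way that stays accurate when the curves become straight. We then identify the Euclidean deformation that reduces the curvature of a chain of four arcs.

Fix a frame $f$ at $x\in M$ and use it to identify $T_xM$ with $\R^n=\R e_1\oplus\R^{n-1}$. Let $\rho>0$. A \emph{control} is a pair $\tau\in L^\infty(0,1)$, $w\in L^\infty((0,1);\R^{n-1})$. It determines a framed curve on $[0,1]$, starting at $f$, by
\[
\gamma'=\tau T,\qquad\nabla_{\gamma'}T=\rho\tau\sum_iw_iN_i,\qquad\nabla_{\gamma'}N_i=-\rho\tau w_iT .
\]
If $\tau>0$, this curve has length $\ell=\int_0^1\tau$ and curvature $\rho|w|$. When the sectional curvature is small on a large ball about $x$, we can write $\gamma=\exp_xX$ with $X$ continuous and $X(0)=0$. Let $Q(t)\in SO(n)$ be the frame of $\gamma$ at $t$, transported back to $x$ along $s\mapsto\exp_x(sX(t))$, and let $\Theta=Qe_1$. Define
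\[
F(\tau,w)=\left(\ell,\ \frac{X_1(1)-\ell}{\rho^2},\ \frac{X^\perp(1)}\rho,\ \frac{\Theta^\perp(1)}\rho\right)\in\R^{2n},
\]
where $\perp$ denotes the component in $\R^{n-1}$. We call the control \emph{forward} if $\Theta_1(1)>0$. Two forward controls with $\tau>0$ and the same value of $F$ give curves with the same length and boundary data.

We mark the corresponding Euclidean objects with a superscript $0$. With $V(t)=\int_0^t\tau Q^0w$, we have $\Theta^0=e_1+\rho V$ and
\begin{equation}\label{eq:flat}
F^0_\rho(\tau,w)=\left(\int_0^1\tau,\ -\frac12\int_0^1\tau|V|^2,\ \int_0^1\tau V^\perp,\ V^\perp(1)\right).
\end{equation}
This formula makes sense for $\rho=0$ too, with $Q^0=I$. It is smooth in $(\rho,\tau,w)$, and continuous under bounded almost everywhere convergence of the controls.

\begin{lem}\label{lem:comp}
1) For every $C_0$ there exist $C,k_0>0$, depending only on $C_0$ and $n$, with the following property. If the sectional curvatures on the ball of radius $C_0+1$ about $x$ are bounded in modulus by $k\le k_0$, and $\rho,|\tau|,|w|\le C_0$, then
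\[
|F-F^0_\rho|+|\Theta-\Theta^0|\le Ck .
\]
2) Fix $(M,g)$, and let $F$ be formed with the metric $\varepsilon^{-2}g$ and the frame $\varepsilon f$. For small $\varepsilon$, this map extends to a smooth function of $(\varepsilon,f,\rho,\tau,w)$, including $\varepsilon=0$ and $\rho=0$, and it equals $F^0_\rho$ when $\varepsilon=0$.
\end{lem}
\begin{proof}
Let $A(X)$ be the differential of $\exp_x$ at $X$, followed by radial parallel transport back to $x$. It fixes $X$ and preserves the orthogonal complement of $X$. The connection form of the radially parallel frame is $\Gamma(X)\xi=\int_0^1R_{sX}(X,sA(sX)\xi)\dd s$, where $R_{sX}$ is the curvature tensor at $\exp_x(sX)$ in this frame. From the Jacobi equation we therefore obtain, for $|X|\le C_0$,
\[
|A(X)^{-1}\xi-\xi|\le Ck|X|\,|X\wedge\xi|,\qquad|\Gamma(X)\xi|\le Ck|X\wedge\xi| .
\]
The equations of the framed curve are
\begin{equation}\label{eq:XQ}
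X'=\tau(\Theta+Y),\qquad Q'=-(\Gamma(X)X')Q+\rho\tau Q(w\wedge e_1),
\end{equation}
where $Y=A(X)^{-1}\Theta-\Theta$ is orthogonal to $X$.

Let $m=|X\wedge\Theta|$. Then $|Y|\le Ck|X|m$ and $|\Theta'|\le C(\rho+km)$. As $(X\wedge\Theta)'=\tau Y\wedge\Theta+X\wedge\Theta'$, Gr\"onwall's inequality gives $m\le C\rho$. Hence $|(Q(Q^0)^{-1})'|\le Ck\rho$, and
\[
|\Theta-\Theta^0|+|X-X^0|\le Ck\rho,\qquad|\Theta-e_1|+|\Theta^0-e_1|\le C\rho .
\]
In the direction $e_1$ we gain another factor $\rho$. Indeed, since $\Theta$ and $\Theta^0$ are unit vectors,
\[
\Theta_1-\Theta_1^0=\ip{\Theta-\Theta^0}{e_1-\tfrac12(\Theta+\Theta^0)}=O(k\rho^2).
\]
Since $Y\perp X$, we have $|\ip Y\Theta|\le Ckm^2$, and so $Y_1=\ip Y\Theta+\ip Y{e_1-\Theta}=O(k\rho^2)$. Integration gives $|X_1-X_1^0|\le Ck\rho^2$, which proves 1).

For the metric $\varepsilon^{-2}g$, the coefficients in \eqref{eq:XQ} are $A(\varepsilon X)$ and $\varepsilon\Gamma(\varepsilon X)$. So the solution is smooth in $(\varepsilon,f,\rho,\tau,w)$ and is the Euclidean one for $\varepsilon=0$. By 1), the numerators in the definition of $F$ vanish at $\rho=0$ to the order of the denominators. Taylor's formula with integral remainder now gives 2).
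\end{proof}

The next lemma turns a Euclidean competitor into a Riemannian one.

\begin{lem}\label{lem:transfer}
Let $\rho\ge0$, and let $(\bar\tau,\bar w)$ be a control that is forward in Euclidean space, with $\bar\tau$ a positive constant and $\bar w\ne0$.\\
1) The derivative of $F^0_\rho$ with respect to $w$ at $(\bar\tau,\bar w)$ maps onto $\{0\}\times\R^{2n-1}$.\\
2) Suppose also that $\|\bar w\|_\infty<1$. Let $F_j$ be formed with numbers $\rho_j\to\rho$ at points of complete $n$-manifolds, whose sectional curvatures are bounded in modulus by $k_j\to0$ within distance $k_j^{-1/2}$ of these points. If $z_j\to F^0_\rho(\bar\tau,\bar w)$, then for large $j$ there is a forward control with $\tau>0$, $0<\|w\|_\infty<1$ and $F_j(\tau,w)=z_j$.
\end{lem}
\begin{proof}
For $\rho>0$, statement 1) is Lemma \ref{lem:subm}. For $\rho=0$, a covector that annihilates the image gives a relation
\[
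\int_0^1\ip{\nu_2-\nu_1V}{H}\dd t+\ip{\nu_3}{H(1)}=0
\]
for all Lipschitz functions $H\colon[0,1]\to\R^{n-1}$ with $H(0)=0$. Thus $\nu_3=0$ and $\nu_1V\equiv\nu_2$. Since $V$ is not constant, $\nu_1=0$ and $\nu_2=0$.

Allowing the constant $\tau$ to vary, we see that $F^0_\rho$ is a submersion at $(\bar\tau,\bar w)$. It therefore has a continuous right inverse $z\mapsto(\tau_z,w_z)$ on a small closed ball about $F^0_\rho(\bar\tau,\bar w)$. We may assume that these controls are forward, with $\tau_z>0$ and $0<\|w_z\|_\infty<1$. By Lemma \ref{lem:comp}, they are forward in the $j$-th manifold for large $j$, and the maps $z\mapsto F_j(\tau_z,w_z)$ converge uniformly to the identity. By Brouwer's fixed point theorem, they eventually take the value $z_j$.
\end{proof}

Fix a unit vector $e\in\R^{n-1}$. For $\sigma\in\R$ and $\boldsymbol\tau=(\tau_0,\dots,\tau_3)\in\R^4$, consider the control with $\tau=4\tau_i$ and $w=(-1)^i\sigma e$ on $(\frac i4,\frac{i+1}4)$. Let $G^0(\sigma,\boldsymbol\tau)$ be the value of $F_\rho^0$ at this control. It lies in the four-dimensional space $\Pi=\R\times\R\times\R e\times\R e$.

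The following lemma is an infinitesimal form of the fact that four planar arcs are not optimal \cite{Du,PPF,KNS}. We need it also when $\rho=0$ and when the outer arcs have length zero. The method, a second variation of the switching times, is that of \cite{AG,AS}.

\begin{lem}\label{lem:four}
Let $0\le\rho<2\pi$ and $0\le b\le\frac14$. Then $G^0$ is a submersion into $\Pi$ at $(1,(0,1,1,b))$. Near this point, the level set through it is a smooth curve $(\sigma(\xi),\boldsymbol\tau(\xi))$ with
\[
\sigma'(0)=0,\qquad\sigma''(0)<0,\qquad\boldsymbol\tau'(0)=(1,1,-1,-1).
\]
\end{lem}
\begin{proof}
The first component of $G^0$ is $\ell=\sum\tau_i$. So we fix $\ell=2+b$ and use the switching times $s_i=\tau_0+\dots+\tau_{i-1}$, $i=1,2,3$, as variables. As $G^0$ is analytic, formulas derived for positive $\tau_i$ remain valid at the base point $\sigma=1$, $(s_1,s_2,s_3)=(0,1,2)$.

Let $\vartheta\colon[0,\ell]\to\R$ be continuous, with $\vartheta(0)=\frac12$ and slopes $\sigma,-\sigma,\sigma,-\sigma$ on the four intervals. The tangent of the curve makes the angle $\rho(\vartheta-\frac12)$ with $e_1$. Write $\sn\vartheta=\rho^{-1}\sin\rho\vartheta$, and set
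\[
P=\int_0^\ell\frac{1-\cos\rho\vartheta}{\rho^2}\dd s,\qquad U=\int_0^\ell\sn\vartheta\dd s,
\]
with the integrands $\vartheta^2/2$ and $\vartheta$ if $\rho=0$. By the addition formulas, the second and third components of $G^0$ are obtained from $(P,U)$ by a fixed affine map of determinant $\pm1$. The fourth is $\sn(\vartheta(\ell)-\frac12)e$, and $\cos\rho b>0$. We may therefore work with $(P,U,\vartheta(\ell))$ instead.

At the base point, $\vartheta(s_i)=\epsilon_i/2$ with $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$. Let $c=\sn\frac12>0$. Over each of $(s_1,s_2)$ and $(s_2,s_3)$, the integral of $\sn\vartheta$ is $0$ and that of $\cos\rho\vartheta$ is $2c$. A variation $\zeta\in\R^3$ of the switching times changes $\vartheta$ by $\dot\vartheta(s)=2\sum_{s_i<s}\epsilon_i\zeta_i$. If $\dot\vartheta(\ell)=0$, then $\dot U=4c(2\zeta_1-\zeta_2)$. Hence $(U,\vartheta(\ell))$ has rank two in the switching times, with kernel spanned by $(1,2,1)$.

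Let $m=\int_2^\ell\sn\vartheta\dd s$, evaluated at the base point, and $\Phi=P-m\vartheta(\ell)$. Since $\partial P/\partial s_i=2\sigma\epsilon_i\int_{s_i}^\ell\sn\vartheta\dd s$, all derivatives $\partial\Phi/\partial s_i$ vanish at the base point. Moreover, $\partial_\sigma\vartheta=\vartheta-\frac12$ there, and so
\[
\partial_\sigma\Phi=2\int_{-1/2}^{1/2}\vartheta\sn\vartheta\dd\vartheta+\int_2^\ell(\vartheta-\vartheta(\ell))\sn\vartheta\dd s>0 .
\]
Thus $G^0$ is a submersion, and its level set is tangent to $\sigma'=0$, $\zeta=(1,2,1)$. For this $\zeta$, the function $\dot\vartheta$ equals $2$ on $(s_1,s_2)$, equals $-2$ on $(s_2,s_3)$, and vanishes afterwards. Hence
\[
\mathrm d^2\Phi(\zeta,\zeta)=\int_0^\ell\dot\vartheta^2\cos\rho\vartheta\dd s-2\sum_i\epsilon_i\zeta_i^2\sn\vartheta(s_i)=16c-12c=4c .
\]
Differentiating $\Phi$ twice along the level set, we find $\sigma''(0)=-4c/\partial_\sigma\Phi<0$.
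\end{proof}

\section{Limiting Curves and the Number of Arcs}\label{sec:limits}

In this section we prove Theorems \ref{thm:main} and \ref{thm:local}. Throughout, $\gamma_j$ is a sequence of tight curves in complete $n$-manifolds, with lengths $L_j$, sectional bounds $k_j$ and $K_j=\Ki[\gamma_j]$. The symbols $\varphi_j$, $\mu_j$, $w_j$ and $Z_j$ refer to Proposition \ref{prop:ode}. We pass to subsequences without comment.

We may multiply $(\varphi_j,\mu_j)$ by positive constants and rescale the metrics. If $K_j$, $k_j$, $\mu_j$ and the initial values of $\varphi_j$ and $\varphi_j'$ are bounded, then \eqref{eq:ode} gives local bounds for $\varphi_j$ in $W^{2,\infty}$. We extend $\varphi_j$ affinely beyond its domain and take limits in $C^1_{\rm loc}(\R)$. Inside the limiting domain, $w_j\to\varphi/|\varphi|$ wherever the limit $\varphi$ is not zero.

The first lemma says that an excursion which leaves $Z$ slowly begins with a full loop.

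\begin{lem}\label{lem:loop}
Suppose that $k_j/K_j^2\to0$ and $\mu_j>0$. Let $(a_j,b_j)$ be excursions with $K_j|\varphi_j'(a_j)|/\mu_j\to0$. Then $\liminf K_j(b_j-a_j)\ge2\pi$. Along a subsequence, $w_j(a_j+s/K_j)$ converges for all $s\in(0,2\pi)$ to a unit vector that does not depend on $s$.
\end{lem}
\begin{proof}
Normalise so that $K_j=\mu_j=1$ and $a_j=0$, and let $b=\lim\min\{b_j,2\pi\}$. By Proposition \ref{prop:reg}, $b\ge\pi$ and the limit $\varphi$ satisfies $|\varphi(s)|\ge1-\cos s$ on $[0,\pi]$. Also $\varphi(0)=\varphi'(0)=0$. As long as $\varphi\ne0$ in $(0,b)$, we have $\varphi''+\varphi=\varphi/|\varphi|$. So $\varphi\wedge\varphi'$ is constant, hence zero, and $\varphi=(1-\cos s)e$ for a unit vector $e$. This formula therefore holds on $[0,b]$. If $b<2\pi$, then $\varphi(b)=\lim\varphi_j(b_j)=0$, which is impossible.
\end{proof}

\begin{prop}\label{prop:blowup}
Suppose that $k_jL_j^2\to0$ and that $Z_j\cap(0,L_j)$ has at least three components. Then, along a subsequence, there are units of length $d_j\le L_j$ in which the following holds. We have $K_j\to\rho\in[0,2\pi)$. The function $\varphi_j$ has exactly three zeros, and the lengths of the four resulting $\ty C$-arcs converge to $(0,1,1,0)$. On these arcs, $w_j$ converges uniformly to $e,-e,e,-e$, respectively, for some unit vector $e$.
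\end{prop}
\begin{proof}
Shift the parameter so that the second of the components is $[0,g_j]$, where $g_j\ge0$. There is an excursion on either side of it. Let $r_j$ solve
\[
r_j''+K_j^2r_j=\mu_j,\qquad r_j(0)=0,\quad r_j'(0)=a_j:=|\varphi_j'(0)| .
\]
By Proposition \ref{prop:reg}, either $a_j>0$ or $\mu_j>0$. So $r_j$ is positive up to its first positive zero $h_j\le2\pi/K_j$, and $h_j>\pi/K_j$ if $\mu_j>0$.

Take $d_j=\min\{h_j,L_j\}$ as the unit of length, and normalise so that $a_j+|\mu_j|=1$. Then $k_j\to0$ and $K_j\le2\pi$. We may assume that $(K_j,a_j,\mu_j)\to(\rho,a,\mu)$. The functions $r_j$ converge to
\[
r(s)=a\,\frac{\sin\rho s}\rho+\mu\,\frac{1-\cos\rho s}{\rho^2},
\]
read as $as+\mu s^2/2$ if $\rho=0$, and $r\ge0$ on $[0,1]$.

\medskip\noindent\emph{Step 1: the case $a=0$ is impossible.} Suppose that $a=0$. Then $\mu=1$. As there is an excursion, Proposition \ref{prop:reg} gives $K_j^2L_j^2>\pi^2-k_jL_j^2$. Together with $K_jh_j>\pi$, this implies $\rho\ge\pi$. We may therefore change the unit of length again so that $K_j=1$, and still $k_j\to0$.

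Since $|\varphi_j'(g_j)|=|\varphi_j'(0)|$, Lemma \ref{lem:loop} applies forwards from $g_j$ and backwards from $0$. We obtain $\lambda_j\to2\pi$ such that $\gamma_j$ is defined on $[-\lambda_j,g_j+\lambda_j]$, and such that $w_j$ tends to a constant unit vector on each of $(-\lambda_j,0)$ and $(g_j,g_j+\lambda_j)$. On $[0,g_j]$ the curve is a geodesic. By Lemma \ref{lem:tight}, it suffices to find a curve with $0<\Ki<1$ that has the length and boundary data of $\gamma_j|_{[-\lambda_j,g_j+\lambda_j]}$. We use the maps $F_j$ of Section \ref{sec:approx} with $\rho_j=1$.

Suppose first that $g_j\to g<\infty$. The Euclidean limit of the subarc consists of a unit circle, a segment of length $g$, and another unit circle. By Lemma \ref{lem:comp}, the subarc is forward for large $j$, and its value of $F_j$ tends to $(4\pi+g,-4\pi,0,0)$. This is also the value of $F^0_1$ at a circle of radius $2$ followed by a segment of length $g$. Lemma \ref{lem:transfer} provides the required curve.

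Now suppose that $g_j\to\infty$. Consider the subarcs over $[-\lambda_j,1]$ and $[g_j-1,g_j+\lambda_j]$, each with its own initial frame. Both have a unit circle and a unit segment as their limit. Choose a Euclidean curve from $0$ to $e_1$, with both end tangents equal to $e_1$, with $0<\Ki<1$, and of length $1+\beta$ for some $\beta\in(0,2\pi)$. The graph of a small bump function will do. Apply Lemma \ref{lem:transfer} to this curve, with $z_j$ equal to the value of $F_j$ on the first subarc minus $(2\pi-\beta)(1,-1,0,0)$. We obtain a curve with $0<\Ki<1$ that has the boundary data of the first subarc and is shorter by exactly $2\pi-\beta$.

In the same way, starting from a circle of length $4\pi-\beta>2\pi$ followed by a unit segment, we replace the second subarc by a curve with $\Ki<1$ that is longer by exactly $2\pi-\beta$. Together with the geodesic over $[1,g_j-1]$, these two curves form the required competitor.

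\medskip\noindent\emph{Step 2: the limit for $a>0$.} Now $g_j=0$ for large $j$. Let $h\in[1,\infty]$ be the first positive zero of $r$. If $h$ is finite, then $\rho h<2\pi$ and $r'(h)=-a$. In either case $h_j\to h$.

Let $J$ be the limit of the parameter intervals, and write $\varphi'(0)=ae$ for the limit $\varphi$ of $\varphi_j$. On $J$ we have $\varphi''+\rho^2\varphi=\mu\varphi/|\varphi|$ wherever $\varphi\ne0$. So $\varphi\wedge\varphi'$ vanishes on every interval that starts at a zero, and we can solve the equation from one zero to the next. The result is that $\varphi$ is the restriction to $J$ of the odd function with $\varphi=re$ on $[0,h)$ and, if $h<\infty$, with $\varphi(s+h)=-\varphi(s)$. All its zeros are simple. By $C^1$ convergence, $\varphi_j$ has at most one zero near each of them, and no others in any bounded part of its domain.

If $h>1$, then $h_j>1$ for large $j$, and so $L_j=1$. In that case $\varphi_j$ has only one zero, contrary to our assumption. Hence $h=1$ and $\rho<2\pi$. As $\varphi_j$ has zeros on both sides of $0$, we conclude that $J\supseteq[-1,1]$.

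\medskip\noindent\emph{Step 3: $J=[-1,1]$.} Otherwise, after reversing the curves if necessary, $J$ contains $[-1,1+b]$ for some $b\in(0,\frac14]$. Take subarcs of $\gamma_j$ whose parameter intervals converge to this interval, and let $\rho_j=K_j$. Their controls converge almost everywhere to that of three arcs of lengths $1,1,b$ with $w=-e,e,-e$. By Lemma \ref{lem:comp}, the subarcs are forward for large $j$, and their values of $F_j$ converge to $G^0(1,(0,1,1,b))$.

For small $\xi>0$, Lemma \ref{lem:four} gives a forward control with this value of $F^0_\rho$, with all $\tau_i(\xi)>0$, and with $|w|=\sigma(\xi)<1$. We reparametrise it with constant speed and apply Lemma \ref{lem:transfer}. It follows that the subarcs are not tight for large $j$, contradicting Lemma \ref{lem:tight}.

Thus $J=[-1,1]$, and $\varphi_j$ has exactly three zeros, which converge to $-1$, $0$ and $1$. They lie in the interior of the domain by assumption. The limit has simple zeros and the convergence is in $C^1$, so $w_j=\varphi_j/|\varphi_j|$ converges uniformly on each of the four arcs, as claimed.
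\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If no $\delta$ has the required property, then there are subarcs $\gamma_j$ of optimal curves with $k_jL_j^2\to0$ that are of neither type. They are tight by Lemma \ref{lem:tight}. If $Z_j\cap(0,L_j)$ has at most two components, then $\gamma_j$ is of type $\ty{CSCSC}$ by Proposition \ref{prop:reg}. So there are at least three, and Proposition \ref{prop:blowup} shows that some $\gamma_j$ is of type $\ty{CCCC}$. This is a contradiction. The bound on the number of arcs follows by subdividing $[0,L]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\gamma_j$ be tight curves in $M$ that meet $\Sigma$ and have $L_j\to0$. They have a common sectional bound $k$. To prove 1), it suffices to show that $Z_j\cap(0,L_j)$ has at most two components for large $j$. Suppose not, and apply Proposition \ref{prop:blowup}. Then $d_j\to0$, and we may assume that the initial frames converge.

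Work in the metric $d_j^{-2}g$ with $\rho_j=K_j$, and let $\boldsymbol\tau^j\to\boldsymbol\tau^*=(0,1,1,0)$ be the lengths of the four arcs. Parametrise each arc with constant speed over a quarter of $[0,1]$. Then $w_j$ converges in $L^\infty$ to the step function with values $e,-e,e,-e$.

Consider the derivative of $F^0_\rho$ with respect to $w$ at the limiting control. It commutes with the reflection that fixes $e_1$ and $e$ and reverses their orthogonal complement. By Lemma \ref{lem:transfer}, applied to the two middle arcs, it therefore maps some finite-dimensional space $H$ of bounded functions with values in $e^\perp\subset\R^{n-1}$ onto $\Pi^\perp$. For $(\sigma,\boldsymbol\tau,h)\in\R\times\R^4\times H$ near $y=(1,\boldsymbol\tau^*,0)$, set
\[
G_j(\sigma,\boldsymbol\tau,h)=F_j\left(\tau,\ \sigma\frac{w_j+h}{|w_j+h|}\right),
\]
where $\tau=4\tau_i$ on $(\frac i4,\frac{i+1}4)$. By part 2) of Lemma \ref{lem:comp}, the maps $G_j$ converge in $C^2$ near $y$ to a map $G$ with $G(\sigma,\boldsymbol\tau,0)=G^0(\sigma,\boldsymbol\tau)$. By Lemma \ref{lem:four} and the choice of $H$, the derivative $\mathrm dG(y)$ is surjective.

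Let $y_j=(1,\boldsymbol\tau^j,0)$. All entries of $\boldsymbol\tau^j$ are positive, so points near $y_j$ give forward controls of curves with $\kappa\equiv\sigma K_j$. As $\gamma_j$ is tight, $y_j$ is a local minimum of $\sigma$ on $\{G_j=G_j(y_j)\}$. Hence there are multipliers $\nu_j\in\R^{2n}$ with
\[
\mathrm d\sigma=\nu_j\cdot\mathrm dG_j(y_j),\qquad\nu_j\cdot\mathrm d^2G_j(y_j)\le0\quad\text{on }\ker\mathrm dG_j(y_j).
\]
Since $\mathrm dG(y)$ is surjective, the multipliers and the kernels converge. So the same conditions hold for $G$ at $y$, with a multiplier $\nu$. Along any smooth curve $y(\xi)$ in the level set of $G$ with $y(0)=y$, we then have
\[
\sigma''(0)=-\nu\cdot\mathrm d^2G(y)(y'(0),y'(0))\ge0 .
\]
This contradicts Lemma \ref{lem:four} with $b=0$, and proves 1).

Now suppose in addition that $\gamma_j$ is of neither of the types $\ty{CSC}$ and $\ty{CCC}$. Then $Z_j\cap(0,L_j)$ has two components, and at least one is a proper interval. So $\varphi_j'$ vanishes at one end of the excursion between them. Proposition \ref{prop:reg} gives $\mu_j>0$ and $(K_j^2+k)L_j^2>\pi^2$, whence $K_j\to\infty$. By Lemma \ref{lem:loop}, the total curvature of the excursion is at least $2\pi-o(1)$. This proves 2).
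\end{proof}

\section{Existence of Optimal Curves with Many Arcs}\label{sec:examples}

In this section we prove Theorem \ref{thm:sharp}. For statement 1), we use a slightly conical surface to force the shortest path to make a loop. A much smaller perturbation of the metric then holds the loop in the middle of the path. On an oriented surface we regard $u$ as the signed curvature, which is constant on every $\ty C$-arc.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. For small $\Omega>0$ and $t\ge0$, consider the metric
\[
g_{\Omega,t}=(1+tr^4)\left(\mathrm dr^2+\Big(1+\frac{\Omega\chi(r)}{2\pi}\Big)^2r^2\,\mathrm d\psi^2\right)
\]
on $\R^2$, in polar coordinates $(r,\psi)$. On the universal cover of $\{r>\frac12\}$, we use the developing map $z=(x,y)=r\exp(i(1+\frac\Omega{2\pi})\psi)$. In these coordinates the metric is $e^{2\lambda}|\mathrm dz|^2$, with $e^{2\lambda}=1+t|z|^4$.

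Set $d=\Omega/4$, $\alpha=t^{2/3}$ and $K_0=1$. The initial point is $(-d,-1)$ on the sheet where $\psi$ is close to $-\pi/2$. The final point is $(d,-1)$ on the next sheet, where $\psi$ is close to $3\pi/2$. Both tangents make the angle $\alpha$ with the $x$-axis. On the first sheet, the final data appear rotated through $-\Omega$ about the origin.

Let $\theta$ be the angle of the developed tangent, and $\mathbf n=(-\sin\theta,\cos\theta)$. Then
\[
z'=e^{-\lambda}(\cos\theta,\sin\theta),\qquad\theta'=u+e^{-\lambda}\partial_{\mathbf n}\lambda .
\]
Suppose that the development of a curve runs from $(-d,-1)$ to $(d,-1)$, with $\theta$ going from $\alpha$ to $2\pi+\alpha$. Then $\int e^{-\lambda}\cos\theta\dd s=2d$ and $\int(1-\cos\theta)\theta'\dd s=2\pi$. Hence
\begin{equation}\label{eq:cal}
L-2\pi-2d=\int_0^L(1-\cos\theta)(1-u)\dd s+\int_0^L\Big((1-e^{-\lambda})\cos\theta-(1-\cos\theta)e^{-\lambda}\partial_{\mathbf n}\lambda\Big)\dd s .
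\end{equation}
For $|c|\le d$, let $\Gamma_c$ be the curve whose development runs straight from $(-d,-1)$ to $(c,-1)$, then once anticlockwise around the unit circle centred at $(c,0)$, and then straight to $(d,-1)$.

\medskip\noindent\emph{Step 1: for $t=0$ and small $\Omega$, every curve with these data, $|u|\le1$ and $L\le2\pi+2d$ is one of the $\Gamma_c$.} As $\Omega\to0$, such curves subconverge to a point or, in $C^1$, to a closed Euclidean curve of length at most $2\pi$ and curvature at most $1$. By Fenchel's theorem, the latter is one of the two unit circles through $(0,-1)$ with horizontal tangent there.

The limit is not a point. Otherwise $x$ would increase along the curve on the first sheet, whereas the final point has $x=d\cos\Omega-\sin\Omega<-d$ there. Nor is it the clockwise circle. Otherwise the curve would stay on the first sheet and $\theta$ would change by $-2\pi-\Omega$, giving $L\ge2\pi+\Omega>2\pi+2d$.

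So the curve is close to the anticlockwise circle, and \eqref{eq:cal} applies with $\lambda=0$. It shows that $\theta'=u=1$ almost everywhere on $\{\cos\theta\ne1\}$. As $\theta$ increases by $2\pi$ in total, the claim follows.

\medskip\noindent\emph{Step 2: the position of the loop.} Fix a small $\Omega$, and let $t\to0$. We have $\lambda=\frac t2|z|^4+O(t^2)$. On the loop of $\Gamma_c$,
\[
|z|^2=1+c^2+2c\sin\theta,\qquad\partial_{\mathbf n}\tfrac12|z|^4=-2|z|^2(1+c\sin\theta).
\]
So for curves that converge to $\Gamma_c$ in $C^1$, the second integral in \eqref{eq:cal} is
\begin{equation}\label{eq:gain}
t\,(m_0+8\pi c^2)+o(t),\qquad\text{where }m_0=4\pi+\tfrac12\int_{-d}^d(1+x^2)^2\dd x .
\end{equation}

Consider curves of length $L$ with $u=a_0+a_1s$ on $(0,d)$, with $u=1$ on $(d,d+2\pi)$, and with $u=0$ afterwards. For $t=\alpha=a_0=a_1=0$ and $L=2\pi+2d$, we obtain $\Gamma_0$. There, a change of $L$ moves the end-point in the $x$-direction only. A variation $h$ of $u$ on $(0,d)$ changes the final values of $\theta$ and $y$ by $\int_0^dh\dd s$ and $\int_0^d(2d-s)h\dd s$. Hence the final value of $(x,y,\theta)$ has an invertible derivative with respect to $(L,a_0,a_1)$. By the implicit function theorem, we can meet the boundary conditions with $a_0$, $a_1$ and $L-2\pi-2d$ all of order $O(\alpha)$. Then $1-\cos\theta=O(\alpha^2)=o(t)$ wherever $u\ne1$. By \eqref{eq:cal} and \eqref{eq:gain}, this curve has length $2\pi+2d+tm_0+o(t)$.

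Let $\gamma^t$ be any Markov--Dubins path for the data. By Step 1, these paths subconverge to some $\Gamma_c$. The first integral in \eqref{eq:cal} is nonnegative, so comparison with the curve just constructed gives $c=0$. Thus $\gamma^t\to\Gamma_0$.

\medskip\noindent\emph{Step 3: all five arcs are present.} If $\Omega$ and $t$ are small enough, then $\gamma^t$ has length less than $7$ and sectional bound $(\delta/7)^2$. By Lemma \ref{lem:tight} it has $\Ki=1$, and by Theorem \ref{thm:main} it is of type $\ty{CSCSC}$ or $\ty{CCCC}$. The signed curvatures converge weakly to that of $\Gamma_0$, which vanishes on two separate intervals. So the type is $\ty{CSCSC}$, and the five lengths converge to $(0,d,2\pi,d,0)$.

The function $\varphi$ vanishes on both $\ty S$-arcs. Therefore $\mu>0$, and $\varphi=\varphi'=0$ at both ends of the middle arc. On this arc, \eqref{eq:ode} reads $\varphi''+(1+O(t))\varphi=\mu$. Measuring $s$ from its beginning, we get $\varphi'/\mu=\sin s+O(t)$, so its length is $2\pi+O(t)$. Along it, $\theta$ changes by $2\pi+O(t)$ and $y$ by $O(t)$. Along the $\ty S$-arcs, $\theta$ changes by $O(t)$.

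Suppose that the first or the last arc is absent. Then $\theta=\alpha+O(t)$ modulo $2\pi$ on both $\ty S$-arcs, and the other outer arc has length $O(t)$. The total change of $y$ is then $(2d+o(1))\alpha+O(t)$, which is positive for small $t$. But it must be $0$. Hence all five arcs are present.

Any minimiser of $\Ki$ with the length and boundary data of $\gamma^t$ has $\Ki\le1$. It is therefore a Markov--Dubins path and has $\Ki=1$. So the two problems have the same solutions.

\medskip\noindent\emph{Step 4: a single metric.} By choosing first $\Omega$ and then $t$ small, we can make $g_{\Omega,t}$ arbitrarily close to the Euclidean metric in any $C^m$ norm on $\{r\le10\}$. Curves of length at most $7$ from the initial point stay in $\{r<9\}$. So we may interpolate to the Euclidean metric in $\{9<r<10\}$ without changing the solutions.

Choose disjoint discs in $\R^2$ that shrink to a point. Insert a rescaled copy of such a metric into the $j$-th disc, chosen so that after rescaling it differs from the Euclidean metric by at most $2^{-j}$ in $C^j$. The resulting metric is smooth, and this proves 1).

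\medskip\noindent\emph{Step 5: the sphere.} For a curve in $\mathbb S^2\subset\R^3$, the frame $(\gamma,T,N)$ with $N=\gamma\times T$ rotates with angular velocity $N+u\gamma$. This vector is constant on any arc on which $u$ is constant, and it makes the angle $\arctan|u|$ with $N$. So $N$ moves through a distance of at most $2\arctan K$ along a $\ty C$-arc, and is constant along an $\ty S$-arc.

Let $p\in\mathbb N$ and $K_0=\tan(\pi/4p)$. Consider $2p$ arcs, each of length $\pi/\sqrt{1+K_0^2}$, with $u=K_0$ and $u=-K_0$ in turn. Each arc rotates the frame by a half-turn. Each consecutive pair therefore rotates it through $4\arctan K_0=\pi/p$ about $T$. So the whole curve has $N(L)=-N(0)$ and length at most $2p\pi$.

Take the boundary data of this curve, and either its length or the bound $K_0$. Every solution of the corresponding problem has $\Ki\le K_0$ and length $L\le2p\pi$. Since it carries $N$ to its antipode, it has at least $\pi/(2\arctan K_0)=2p\ge L/\pi$ arcs. Finally, $|N'|\le K_0$ gives $L\ge\pi/K_0$, which tends to infinity with $p$.
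\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ar} G. Aronsson. Minimization problems for the functional $\sup_xF(x,f(x),f'(x))$. \emph{Ark. Mat.} 6 (1965), 33--53.

\bibitem{Du} L. E. Dubins. On curves of minimal length with a constraint on average curvature, and with prescribed initial and terminal positions and tangents. \emph{Amer. J. Math.} 79 (1957), 497--516.

\bibitem{Su} H. J. Sussmann. Shortest 3-dimensional paths with a prescribed curvature bound. \emph{Proc. 34th IEEE Conference on Decision and Control} (1995), 3306--3312.

\bibitem{Mo} R. Moser. Structure and classification results for the $\infty$-elastica problem. \emph{Amer. J. Math.} 144 (2022); arXiv:1908.01569.

\bibitem{KNS} C. Y. Kaya, L. Noakes and P. Schrader. Curves of minimax curvature. arXiv:2404.12574.

\bibitem{PPF} V. S. Patsko, S. G. Pyatko and A. A. Fedotov. Three-dimensional reachability set for a nonlinear control system. \emph{J. Comput. Syst. Sci. Int.} 42 (2003), 320--328.

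\bibitem{Bae} J. Bae, J. H. Bai, B.-Y. Lee, J.-Y. Lee and C.-H. Lee. On the reachability of 3-dimensional paths with a prescribed curvature bound. arXiv:2403.18707.

\bibitem{MP} F. Monroy-P\'erez. Non-Euclidean Dubins' problem. \emph{J. Dynam. Control Systems} 4 (1998), 249--272.

\bibitem{Mi} D. Mittenhuber. Dubins' problem is intrinsically three-dimensional. \emph{ESAIM Control Optim. Calc. Var.} 3 (1998), 1--22.

\bibitem{Da} S. Darbha, A. Pavan, K. R. Rajagopal, S. Rathinam, D. W. Casbeer and S. G. Manyam. Optimal geodesic curvature constrained Dubins' paths on a sphere. arXiv:2203.16426.

\bibitem{Ku} D. P. Kumar, S. Darbha, S. G. Manyam and D. Casbeer. A new approach to motion planning in 3D for a Dubins vehicle: special case on a sphere. arXiv:2504.01215.

\bibitem{CS1} Y. Chitour and M. Sigalotti. Dubins' problem on surfaces. I. Nonnegative curvature. \emph{J. Geom. Anal.} 15 (2005), 565--587.

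\bibitem{CS2} Y. Chitour and M. Sigalotti. Dubins' problem on surfaces. II. Nonpositive curvature. \emph{SIAM J. Control Optim.} 45 (2006), 457--482.

\bibitem{AS} A. A. Agrachev and M. Sigalotti. On the local structure of optimal trajectories in $\R^3$. \emph{SIAM J. Control Optim.} 42 (2003), 513--531.

\bibitem{GM} E. Gallagher and R. Moser. The $\infty$-elastica problem on a Riemannian manifold. \emph{J. Geom. Anal.} 33 (2023).

\bibitem{AG} A. A. Agrachev and R. V. Gamkrelidze. Symplectic geometry for optimal control. In \emph{Nonlinear Controllability and Optimal Control}, Dekker, New York, 1990.

\end{thebibliography}

\end{document}
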